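# Sparse Robust Distributed Arrays: Near-Optimal Connectivity for Data Availability Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust distributed arrays, introduced by Feist, Herold, Simkin, and Wagner, are a networking layer for data availability sampling that tolerates any number of malicious nodes. The original construction and its coded successors arrange the $n$ nodes in a grid of cliques, which costs $\Omega(\sqrt n)$ connections per node.

We show that this cost is avoidable. With the same robustness notion and the same latencies, $\tilde O(n^{1/4})$ connections suffice when a constant fraction of the nodes is honest. Robustness itself still requires only an absolute number of honest nodes. More generally, if every node handles a $1/k$ fraction of the data and a write followed by a read may take $L\ge3$ rounds, then $\tilde O(k+(nk)^{1/L})$ connections suffice. Reads take one round trip, and new nodes join through ordinary nodes.

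We also prove a lower bound for all protocols, coded or not, that serve requests over connections chosen in advance. It matches our construction up to a logarithmic factor, and up to a constant factor when $k$ is constant.

## 1 Introduction

In data availability sampling (DAS) [ASBK21, HSW], clients test whether an encoded block has been published by fetching a few of its symbols. This presupposes a network that keeps the symbols and serves them quickly, although its members come and go and many of them misbehave.

**Robust Distributed Arrays.** Feist, Herold, Simkin, and Wagner [FHSW25] formalized this task and gave the first provable solution. They hash parties into a grid with $k$ columns, each of which stores a $1/k$ fraction of the data. If $N$ honest parties are online at all times, then all but an $\varepsilon$ fraction of the positions are accessible to each party, whatever the number of malicious parties. A symbol can be requested two rounds after it is stored, and it arrives two rounds later.

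**The Cost of the Grid.** Every row and every column of the grid is a clique. Among $n$ parties, a party therefore has $\Omega(\sqrt n)$ peers for every shape of the grid. The proof also relies on bootstrap nodes that track the entire network. We ask how many connections robustness really requires at a given latency.

### 1.1 Our Contribution

Let $\rho=n/N$, let $\delta$ be the error probability, let $T$ be the lifetime, and let $\lambda=\Theta(\log(NT/\delta))$. Write $L$ for the sum of the store-get delay and the get delay, so that $L=4$ in [FHSW25].

**Construction.** For every $L\ge3$ we construct a robust distributed array with get delay $2$ and store-get delay $L-2$ (Theorem 1, Corollary 3). Each party stores and relays a $1/k$ fraction of the data. For constant $\varepsilon>0$, each party has

$$O\Big(\rho\cdot\max\big\{k+\lambda,\ (Nk\lambda)^{1/L}\big\}\Big)$$

connections. For $\varepsilon=0$, the term $k+\lambda$ becomes $k\lambda$. There are no special bootstrap nodes, so the bound applies to everyone.

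**Lower Bound.** Let $K=\max\{k,\ln(1/\delta)\}$. A protocol that serves requests over connections chosen in advance, and whose relays each see at most a $1/k$ fraction of the data, needs

$$\Omega\Big(\rho\cdot\max\big\{K,\ (NK)^{1/L}\big\}\Big)$$

connections (Theorem 4). For constant $k$, polynomial $T$, and $\delta=N^{-\Theta(1)}$, the optimum at $L=4$ is thus $\Theta(\rho\,(N\log N)^{1/4})$.

The table compares the bounds, omitting $\rho$ and logarithmic factors. The grid is allowed to use more than $k$ columns when that helps.

| | Store-get delay | Get delay | Connections |
|---|---|---|---|
| Grid [FHSW25] | 2 | 2 | $k+N^{1/2}$; $N$ at bootstrap nodes |
| This work | 1 | 2 | $k+(Nk)^{1/3}$ |
| This work | 2 | 2 | $k+(Nk)^{1/4}$ |
| This work | $L-2$ | 2 | $k+(Nk)^{1/L}$ |
| Lower bound | $a$ | $L-a$ | $k+(Nk)^{1/L}$ |

If relays may forward data that they do not store, the term $k$ can be removed too. This gives $O(\rho\lambda)$ connections at logarithmic latency (Theorem 5).

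**Costs.** Our gains are asymptotic. The constants are large, and we claim no advantage for networks of a few thousand nodes. Joining takes more rounds than in the grid, and honest parties must stay online correspondingly longer. This is $O(1)$ rounds for constant $L$ and polylogarithmic $\lambda$, and $O(\log N)$ rounds in general. In the setting with the fewest connections, a read also sends more messages. Section 4.5 gives a second setting, with $\tilde O(\rho N^{1/3})$ connections at $L=4$, that avoids this.

### 1.2 Related Work

**Distributed Arrays.** We take from [FHSW25] the model, the storage of data in columns, the synchronization step at joining, and the union bound over time windows. That work also sketches, without proof, how to join the grid through ordinary nodes. The closest later work is TCDA by Tran, Truong, and Le [TTL26], which builds on their earlier CDA. These designs use network coding to reduce storage and write traffic, but they keep the row and column cliques. We know of no earlier robust distributed array with $o(\sqrt n)$ connections, and of no earlier lower bound on the number of connections.

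**Gossip on Random Graphs.** Gossiping each part of the data among its custodians and sampling from direct peers is the approach of PeerDAS [EIP]. CoVer [CKR20] analyzes a similar selective broadcast on a random graph. Secure flooding on random graphs is studied in [MNT22, LMMRT22, CKMR22]. These analyses take the graph, or the list of participants, as given. We have to maintain the graph under churn with unboundedly many malicious parties. AetherWeave [ADZ26] addresses peer discovery, but it relies on stake and on tables of size $\Theta(\sqrt n)$. Defining adjacency by a public hash function appears, for example, in AVMON [MG07].

**Robust Routing.** Routing between groups of nodes goes back to Fiat and Saia [FS02] and Naor and Wieder [NW03]. Hildrum and Kubiatowicz [HK03] use the observation that one correct node per hop is enough. We apply these ideas on generalized de Bruijn graphs [II81]; see [KK03] for the use of de Bruijn graphs in hash tables.

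**Degree and Diameter.** Lemma 11 adapts the usual neighborhood exploration for random graphs [Bol81]. Our lower bound combines the path counting behind the Moore bound with random crashes and a compression argument.

## 2 Notation and Model

We recall the model of [FHSW25].

**Network.** Time proceeds in rounds $\tau=0,1,\dots$. A message sent in round $\tau$, including one to oneself, is processed in round $\tau+1$. Channels are authenticated but public, and a party can only write to addresses it has learned. Everyone has access to a random oracle.

**Schedules.** A *join-leave schedule*, fixed before the oracle is sampled, determines the interval of rounds in which each honest party is *active*. The parties active in round $0$ are honest, know each other, and run $\mathsf{Init}$. Every later party runs $\mathsf{Join}$ on a list of bootstrap nodes. The schedule supplies honest bootstrap nodes, and the adversary may add others.

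We write $\sigma_P$ for the round at whose beginning the $\mathsf{Join}$ call of $P$ ends, with $\sigma_P=0$ for initial parties. Party $P$ is *fully joined* at $\tau$ if it is active at $\tau$ and $\sigma_P\le\tau$.

**Adversary.** The adversary is rushing and controls any number of further parties. It chooses the interface calls of honest parties and the order of events within a round. Honest parties stay honest.

## 3 Robust Distributed Arrays

A distributed array for files of $m$ symbols has interfaces $\mathsf{Store}(h,i,x)$ and $\mathsf{Get}(h,i)$, where $h$ is a handle, $i\in[m]$ is a position, and $x$ is a symbol. A public predicate decides whether $(h,i,x)$ is *valid*. We assume that it is *position-binding*: no run contains valid triples $(h,i,x)$ and $(h,i,x')$ with $x\ne x'$. Like [FHSW25], we treat this property as ideal. If it only holds computationally, the probability of breaking it is added to the error.

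**Definition 1 (Robustness [FHSW25]).** A protocol is *$(\varepsilon,\delta,T,\Delta_{\rm sg},\Delta_{\rm get})$-robust* for a class of schedules if, for every schedule in the class and every adversary, the following holds with probability at least $1-\delta$. There are sets $C_P^\tau\subseteq[m]$ of size at most $\varepsilon m$, one for each honest $P$ and each $\tau\le T$, such that whenever

- an honest $P$, fully joined at $\tau_S$, calls $\mathsf{Store}(h,i,x)$ at $\tau_S$ on a valid triple,
- an honest $Q$, fully joined from $\tau_G$ to $\tau_G+\Delta_{\rm get}$, calls $\mathsf{Get}(h,i)$ at $\tau_G$, and
- $\tau_S+\Delta_{\rm sg}\le\tau_G\le T$ and $i\notin C_P^{\tau_S}\cup C_Q^{\tau_G}$,

the call of $Q$ returns $x$ by round $\tau_G+\Delta_{\rm get}$.

## 4 Our Construction

### 4.1 Overview

**Meeting in the Middle.** In the grid, a stored symbol reaches its whole column before it is read. A reader needs much less: one of its own peers must have the symbol when the request is answered. We give each party peers at about $\mu$ random places in every column, and we let columns gossip with fan-out about $d$. After $\Delta$ gossip steps, there are roughly $\mu^2d^\Delta/(N/k)$ honest paths from the writer to the reader. It is enough that this number exceeds $\lambda$. Balancing $k\mu$ against $d$ gives $(Nk\lambda)^{1/(\Delta+2)}$.

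**Keeping the Data.** Gossip only serves reads that come shortly after the write. Meanwhile, a slower mechanism delivers the symbol to the whole column, and later arrivals copy it from their neighbors.

**Finding Peers.** Peers recommended by other parties could all be malicious. We therefore define the random graph publicly, on a set of *slots* into which parties are hashed. A newcomer can compute which slots it should be connected to. It reaches their occupants through a sparse backbone of cells, each of which contains an honest party.

### 4.2 Topology and Peer Discovery

**Parameters.** We use integers $\lambda,q\ge2$, $d\ge\lambda$, and $\Delta\ge1$, a real $\mu\ge1$, and a number of columns $k$ that divides $m$. As in [FHSW25], $\Delta_{\rm sync}\ge2$ bounds the time needed to copy stored data. Assume $N\ge4k\lambda$ and put

$$R=\Big\lfloor\frac N{4k\lambda}\Big\rfloor,\qquad s=R\lambda,\qquad W=ks,\qquad \eta=\max\{1,\ \lceil\log_qR\rceil+\lceil\log_qk\rceil\}.$$

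Then $N/8\le W\le N/4$.

**Cells and Slots.** A *cell* is a pair $(r,c)\in\mathbb Z_R\times\mathbb Z_k$ of a row and a column. Each cell consists of $\lambda$ *slots*, so there are $s$ slots per column and $W$ in total. The oracle assigns every party $P$ a uniform slot $H(P)$. Position $i$ belongs to column $\mathrm{col}(i)=i\bmod k$, and $\mathrm{root}(i)$ is an arbitrary public cell of that column.

**Backbone.** Let $B_M$ be the undirected graph on $\mathbb Z_M$ that joins $z$ to $qz+j$ for $0\le j<q$. For $0\le z<M$, the integers $qz+j$ run through $0,\dots,qM-1$. Each residue thus occurs $q$ times, and $B_M$ has degree at most $2q$. In $t$ steps one gets from $z$ to every $q^tz+j$ with $0\le j<q^t$, so the diameter is at most $\lceil\log_qM\rceil$.

The *backbone* is the Cartesian product of $B_R$ and $B_k$. It is a graph on the cells with degree at most $4q$ and diameter at most $\eta$. Let $\mathrm{next}(\gamma,\zeta)$ be the cell after $\gamma$ on a fixed shortest path to $\zeta$, with $\mathrm{next}(\zeta,\zeta)=\zeta$. Shortest paths between two cells of a column stay in that column.

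**Random Arcs.** The oracle also determines two sets of arcs, independently of each other and of $H$. Loops are allowed.

- Each ordered pair of slots is an *access arc*, independently, with probability $\min\{1,\mu/s\}$. Let $\mathrm{Acc}(u,c)$ be the set of slots in column $c$ that receive an access arc from $u$.
- Each ordered pair of slots in a common column is a *gossip arc*, independently, with probability $\pi=\min\{1,64d/s\}$.

Two slots are *adjacent* if their cells are equal or neighbors in the backbone, or if an arc joins them in either direction. Two parties are adjacent if their slots are.

**Peers.** Each party has a set of *peers*, which initially contains itself. To *add* a party means to insert it into this set if it is adjacent. Message handlers run from the moment a party becomes active. A party sends any given message to any given recipient at most once per round.

**Routing.** To execute $\mathsf{Route}(\zeta,p)$, a party in cell $\gamma$ sends $(\mathtt{route},\zeta,\eta,p)$ to all its peers in $\mathrm{next}(\gamma,\zeta)$. A party in cell $\gamma'$ that receives $(\mathtt{route},\zeta,j,p)$ acts as follows.

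1. If $1<j\le\eta$, it sends $(\mathtt{route},\zeta,j-1,p)$ to all its peers in $\mathrm{next}(\gamma',\zeta)$.
2. If $j=1$ and $\gamma'=\zeta$, it *delivers* the payload $p$.

**Init.** Each initial party adds all initial parties.

**Join.** Let $\Delta_{\rm join}=\eta+5$. A party that joins in round $\tau$ sends $\mathtt{join}$ to its bootstrap nodes. At the beginning of round $\tau+\Delta_{\rm join}$, it sends $\mathtt{sync}$ to all its peers in its own cell and ends the call. All parties run the following handlers.

1. On $\mathtt{join}$ from $P$: call $\mathsf{Route}(\zeta,(\mathtt{announce},P))$ for every cell $\zeta$ that contains a slot adjacent to $H(P)$.
2. On delivering $(\mathtt{announce},P)$: add $P$. In the *next* round, send $(\mathtt{intro},P)$ to all peers in the own cell.
3. On $(\mathtt{intro},P)$: if $P$ is adjacent, add $P$ and send it $\mathtt{hello}$.
4. On $\mathtt{hello}$ from $Q$: add $Q$.

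The pause in the second handler ensures that parties who join at the same time find each other.

### 4.3 Construction

We now complete the description of our protocol $\Pi$. A triple $(h,i,x)$ is *acceptable* to a party if it is valid and $\mathrm{col}(i)$ is that party's column. To *keep* a triple means to record it permanently. Triples that are not acceptable are ignored in all handlers for storing and synchronizing.

**Store.** On $\mathsf{Store}(h,i,x)$ with a valid triple, a party in slot $u$ sends $(\mathtt{seed},h,i,x)$ to all its peers in $\mathrm{Acc}(u,\mathrm{col}(i))$. The handlers are as follows.

1. On $(\mathtt{seed},h,i,x)$: act as on $(\mathtt{gossip},\Delta,h,i,x)$, and call $\mathsf{Route}(\mathrm{root}(i),(\mathtt{spread},h,i,x))$.
2. On $(\mathtt{gossip},j,h,i,x)$: keep the triple. If $1\le j\le\Delta$, send $(\mathtt{gossip},j-1,h,i,x)$ to all peers whose slots receive a gossip arc from the own slot.
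3. On delivering $(\mathtt{spread},h,i,x)$: call $\mathsf{Route}(\zeta,(\mathtt{deposit},h,i,x))$ for every cell $\zeta$ of the own column.
4. On delivering $(\mathtt{deposit},h,i,x)$: keep the triple.

**Get.** On $\mathsf{Get}(h,i)$ in round $\tau$, a party in slot $u$ sends $(\mathtt{get},h,i)$ to all its peers in $\mathrm{Acc}(u,\mathrm{col}(i))$. It returns the first valid answer received by round $\tau+2$. If there is none, it returns $\bot$ in round $\tau+3$.

A party that receives $(\mathtt{get},h,i)$ from an adjacent party leaves the request open until the end of the current round. It answers as soon as it holds a triple $(h,i,x)$.

**Synchronization.** On $\mathtt{sync}$ from a party of its own cell, a party takes all triples that it currently holds and sends them back at most $\Delta_{\rm sync}-2$ rounds later. The recipient keeps them.

### 4.4 Robustness

Put $\Delta_0=\max\{\Delta_{\rm sync},2\eta+1\}$ and $\Delta_{\min}=2\Delta_0+\Delta_{\rm join}$.

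**Definition 2 (Admissible Schedules).** A schedule is *$(N,\Delta_{\rm ov})$-admissible* if the following hold.

- For every $\tau\ge0$, at least $N$ honest parties are active throughout $[\tau,\tau+\Delta_{\rm ov}]$.
- Every honest party that joins at a time $\tau>0$ is given an honest bootstrap node that is active throughout $[\max\{0,\tau-\Delta_{\rm join}\},\tau+1]$.

The first condition is the one in [FHSW25]. In the second, any honest party may serve as the bootstrap node.

For $0\le\varepsilon<1$, define

$$f=\lfloor\varepsilon k\rfloor+1,\qquad \mu_\varepsilon=16\Big(\ln\frac{ek}f+\frac\lambda f\Big).$$

**Theorem 1 (Robustness of $\Pi$).** *Let the predicate be position-binding. Let $0\le\varepsilon<1$, $T\ge0$, and $\Delta_{\rm ov}\ge\Delta_{\min}$, and suppose that*

$$\mu\ge\mu_\varepsilon\qquad\text{and}\qquad\mu^2d^\Delta\ge\lambda s.\tag{1}$$

*Then $\Pi$ is $(\varepsilon,\delta,T,\Delta_{\rm sg},\Delta_{\rm get})$-robust for $(N,\Delta_{\rm ov})$-admissible schedules, with the following parameters.*

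- Store-get delay: $\Delta_{\rm sg}=\Delta$.
- Get delay: $\Delta_{\rm get}=2$.
- Error: $\delta\le J^2N^3e^{-\lambda}$, *where* $J=\big\lceil\frac{T+1}{\Delta_{\rm ov}-\Delta_{\min}+1}\big\rceil$.

The first condition in (1) gives every party enough honest peers in all but $\varepsilon k$ columns. The second provides an honest gossip path from the writer's peers to the reader's. The number of malicious parties plays no role. The proof is in Appendix B.

### 4.5 Efficiency

We follow the accounting of [FHSW25]. The parties active during the round or call under consideration form a set $V$ of size at most $n=\rho N$ that is independent of the oracle. We count connections to active parties, and messages that honest parties send because of an honest call. Robustness does not depend on these conventions.

**Data per Node.** A party stores $m/k$ symbols of each file. A $\mathsf{Store}$ call sends its symbol only to members of the symbol's column, so a party also relays only these $m/k$ symbols.

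**Connections per Node.** Apart from its $\mathtt{join}$ messages, an honest party only ever writes to adjacent parties. Let $D_0=q\lambda+k\mu+d$.

**Proposition 2.** *Except with probability $N^2e^{-\lambda}$, all of the following hold, with absolute implied constants.*

1. *Every slot has $O(d)$ gossip arcs, has $O(\mu+\lambda)$ access arcs into each column, and is adjacent to $O(D_0)$ slots.*
2. *Every cell contains $O(\rho\lambda)$ parties of $V$.*
3. *Every party is adjacent to $O(\rho D_0)$ parties of $V$.*

*Proof.* By Lemma 6, a sum of independent indicators with mean at most $M$ exceeds $2\max\{M,3\lambda\}$ with probability at most $e^{-\lambda}$. For each slot, apply this to its access in-degree and out-degree (means at most $k\mu$), its gossip in-degree and out-degree (at most $64d$), and its access arcs into each column (at most $\mu$). The backbone contributes at most $(4q+1)\lambda$ further adjacent slots. This gives the first claim.

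Now fix such arcs. Any given set of $t$ slots contains on average at most $nt/W\le8\rho t$ parties of $V$. Apply the same bound to each cell and to the neighborhood of each slot. In total we used the bound at most $(6+k)W\le N^2$ times. ∎

**Corollary 3.** *Given $N,k,T,\Delta,\varepsilon$ and $0<\delta<1$, let $\lambda=\lceil\ln((T+1)^2N^3/\delta)\rceil$, and assume $N\ge4k\lambda$. Put*

$$D_*=\max\big\{k\mu_\varepsilon,\ (Nk\lambda)^{1/(\Delta+2)}\big\}.$$

*Then $\Pi$ can be instantiated so that it is $(\varepsilon,\delta,T,\Delta,2)$-robust for the schedules of Theorem 1, and so that in any given round, except with probability $\delta$, every honest party has $O(\rho D_*)$ connections. Moreover, $\eta=O(\log N)$, and $\eta\le2\Delta+6$ if $\lambda\le N^{1/(2\Delta+4)}$.*

*Proof.* Take

$$\mu=D_*/k,\qquad q=\lceil D_*/\lambda\rceil,\qquad d=\max\big\{\lambda,\ \lceil(\lambda s/\mu^2)^{1/\Delta}\rceil\big\}.\tag{2}$$

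Then (1) holds. Since $f\le k$, we have $D_*\ge16\lambda$ and hence $q\ge16$. Also $\lambda s/\mu^2\le Nk\lambda/D_*^2\le D_*^\Delta$, so $d\le\lceil D_*\rceil$. Therefore $D_0=O(D_*)$, and Theorem 1 and Proposition 2 apply with $J\le T+1$. Finally, $\eta\le\log_qN+2$ and $q\ge N^{1/(\Delta+2)}/\lambda$. ∎

With this choice of $\lambda$, we always have $k\mu_\varepsilon=O(k\lambda)$. For $\varepsilon>0$, the inequality $f>\varepsilon k$ also gives $k\mu_\varepsilon=O(k\ln(e/\varepsilon)+\lambda/\varepsilon)$.

**Comparison with the Grid.** For $k_1$ rows and $k$ columns, the error bound of [FHSW25] contains the term $2^{\mathsf h(\varepsilon)k}e^{-\varepsilon N/k_1}$, where $\mathsf h$ is the binary entropy. For $0<\varepsilon\le1/2$, making this term at most $\delta$ forces

$$\frac n{k_1}+\frac nk=\Omega\Big(\rho\Big(k\ln\frac e\varepsilon+\frac{\ln(1/\delta)}\varepsilon+\frac Nk\Big)\Big).$$

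Suppose $\delta\le1/(N(T+1))$, so that $\lambda=\Theta(\ln(1/\delta))$. At the same delays, Corollary 3 keeps the first two terms and replaces $N/k$ by $(Nk\lambda)^{1/4}$. By the AM-GM inequality, $(Nk\lambda)^{1/4}\le(N/k+2k+\lambda)/4$. So our bound is never worse by more than a constant factor.

**Communication Complexity.** Each other party lies in $\mathrm{Acc}(u,c)$ with probability at most $\mu/W$. A $\mathsf{Get}$ therefore causes $O(\rho\mu)$ messages in expectation.

For the other calls, assume the bounds of Proposition 2, and let $\tilde O$ hide powers of $\lambda$ and $\eta$. Sending one message from everyone in one cell to everyone in another costs $O(\rho^2\lambda^2)$. Hence one route or one arc costs $\tilde O(\rho^2)$. A $\mathsf{Join}$ through $t$ bootstrap nodes uses $O(tD_0)$ routes and costs $\tilde O(t\rho^2D_0)$ messages, including introductions and greetings.

A $\mathsf{Store}$ uses at most $2R$ routes. Its $j$-th gossip step uses at most $\min\{O(\mu+\lambda)\,O(d)^j,\ O(sd)\}$ arcs. For constant $\Delta$ and $d$ as in (2), this is $O(\lambda^2s)$: use the second bound if $d=\lambda$ and the first otherwise. The total is $\tilde O(\rho n/k)$ messages, as in the grid up to these factors.

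**Cheaper Reads.** One may instead take $\mu=\mu_\varepsilon$, choose $d$ as in (2), and let $q=\lceil(k\mu+d)/\lambda\rceil$. A read then costs $O(\rho\mu_\varepsilon)$ messages, the same order as in the grid. The number of connections becomes $O(\rho(k\mu_\varepsilon+(\lambda N/k)^{1/\Delta}))$. For $\Delta=2$ and $k\approx N^{1/3}$, this is $\tilde O(\rho N^{1/3})$.

## 5 A Lower Bound

Our lower bound uses one simple experiment, in which malicious parties merely crash.

**Files.** We must exclude files that the reader could compute from the handle. Assume that $m\ge2$ and that, for some $w\ge16$, an efficient algorithm encodes every $y\in(\{0,1\}^w)^m$ as a handle $h$ together with valid symbols $x_1,\dots,x_m$, where $x_i$ begins with $y_i$. Assume also that there are at most $2^{mw/16}$ handles. Merkle commitments to sufficiently long files are an example.

**The Crash Experiment.** Consider a protocol with delays $\Delta_{\rm sg}$ and $\Delta_{\rm get}$, and let $L=\Delta_{\rm sg}+\Delta_{\rm get}$. There are $N$ initial parties, all of them bootstrap nodes. A set $V$ of $n$ further parties joins through them in round $1$. The initial parties leave after round $\tau_0-1$, by which time all $\mathsf{Join}$ calls have ended.

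Fix $P\in V$. The experiment depends on a party $Q\in V\setminus\{P\}$, a set $U\subseteq V$ with $P,Q\in U$ and $|U|\ge N$, and a string $y$. The parties in $U$ are honest and stay forever. Those in $V\setminus U$ follow the protocol before round $\tau_0$ and are silent from then on. In round $\tau_0$, party $P$ stores all symbols of the encoding of $y$. In round $\tau_0+\Delta_{\rm sg}$, party $Q$ requests all of them. Events within a round are ordered by a fixed rule that ignores message contents.

For large enough $\tau_0$, these schedules are admissible both in our sense and in that of [FHSW25]. Let $\omega$ consist of the oracle and the coins of all parties.

**Definition 3 (Degree and Load).** Consider rounds $\tau_0,\dots,\tau_0+L$ of the crash experiment.

- The protocol has *degree $D$* if there is a directed graph $G$ on $V$, depending only on $\omega$, such that all messages sent within $V$ follow its arcs, and such that with probability at least $7/8$ all its out-degrees are at most $D$.
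- The protocol has *load $1/k$* if, for all $\omega,Q,U,h$ and all $X\in U\setminus\{P,Q\}$, the transcript of messages received by $X$ takes at most $2^{mw/k}$ values as $y$ ranges over the strings with handle $h$.

The first condition says that requests are served over connections chosen in advance. Protocols that rewire in response to a request are outside our bound. The second condition allows arbitrary coding, and it is vacuous for $k=1$. If symbols have at most $2w$ bits, then both the grid and $\Pi$ have load $1/k$ when run with $2k$ columns. Their degree is their number of connections.

**Theorem 4 (Lower Bound).** *Let $n\ge4N$, $1\le k\le N$, $\varepsilon\le1/4$, $e^{-N/8}\le\delta\le1/25$, and $L\ge2$. Suppose that a protocol with degree $D$ and load $1/k$ is $(\varepsilon,\delta,T,\Delta_{\rm sg},\Delta_{\rm get})$-robust for the schedules of the crash experiment, where $T\ge\tau_0+\Delta_{\rm sg}$. Then, with $\rho=n/N$ and $K=\max\{k,\ln(1/\delta)\}$,*

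$$D\ \ge\ \frac\rho{64}\,\max\big\{K,\ (NK)^{1/L}\big\}.$$

The proof is in Appendix C. Where both results apply and $\lambda=\Theta(\ln(1/\delta))$, Corollary 3 exceeds this bound by at most the following factors:

- $O(1)$, for constant $k$ and any $\varepsilon\in[0,1/4]$;
- $O(\min\{k,\lambda\}^{1/L})$, for any $k$ and constant $\varepsilon\in(0,1/4]$;
- $O(\min\{k,\lambda\})$, in all remaining cases.

## 6 Extensions and Practical Considerations

**Routing All Requests.** The term $k$ in our bounds comes from limiting what relays see. If only storage matters, the backbone alone is enough. Let $\Pi'$ be $\Pi$ without access and gossip arcs, and with the following interfaces.

- $\mathsf{Store}(h,i,x)$ calls $\mathsf{Route}(\mathrm{root}(i),(\mathtt{spread},h,i,x))$.
- $\mathsf{Get}(h,i)$, called in a cell $\gamma$ of row $r$, routes $(\mathtt{ask},h,i,\gamma)$ to the cell $(r,\mathrm{col}(i))$. A party that delivers this payload and holds a triple $(h,i,x)$ routes $(\mathtt{answer},h,i,x)$ to $\gamma$. The caller returns the first valid answer that it delivers within $2\eta$ rounds, and $\bot$ if there is none.

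**Theorem 5.** *Let the predicate be position-binding, $N\ge4k\lambda$, and $\Delta_{\rm ov}\ge\Delta_{\min}$. Then $\Pi'$ is $(0,\delta,T,2\eta,2\eta)$-robust for $(N,\Delta_{\rm ov})$-admissible schedules, with $\delta\le(T+2\eta+1)Ne^{-\lambda}$. Each party stores $m/k$ symbols per file and, in the sense of Proposition 2, has $O(\rho q\lambda)$ connections.*

The proof is in Appendix B.4. For any number of columns up to $N/(4\lambda)$, this gives $O(\rho\lambda N^{1/t})$ connections at latency $O(t)$, and $O(\rho\lambda)$ connections at latency $O(\log N)$.

**Chosen Identities.** An adversary that picks identities after querying the oracle can crowd the neighborhood of one party, here as in the grid. This does not affect robustness. It also does not affect our bound on the *average* number of connections. If $n_{\rm hon}$ honest parties are active, then Proposition 2, applied to them alone, shows that every slot is adjacent to $O(n_{\rm hon}D_0/N)$ of them. Summing over all $n$ parties and dividing by $n_{\rm hon}$ gives $O(\rho D_0)$.

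**Departed Peers.** Our proofs only use peers that are honest and active. Parties may therefore forget peers that have left.

## A Mathematical Tools

**Lemma 6 (Chernoff Bounds [MU05]).** *Let $X$ be a sum of independent indicators. Then $\Pr[X\le\mathbb E[X]/2]\le e^{-\mathbb E[X]/8}$, and $\Pr[X\ge2M]\le e^{-M/3}$ for every $M\ge\mathbb E[X]$.*

**Lemma 7 (Harris's Inequality [Har60]).** *Let $U$ be a random subset of a finite set whose elements are included independently. If the events $E_1,\dots,E_t$ are each preserved under deleting elements from $U$, then $\Pr[E_1\wedge\dots\wedge E_t]\ge\prod_j\Pr[E_j]$.*

## B Proof of Theorem 1

Following the plan of [FHSW25], we define good events that depend only on the schedule and the oracle. We show that they imply correctness against every adversary, and then we bound their probability.

### B.1 Good Events

Fix an admissible schedule, and let $g=\Delta_{\rm ov}-\Delta_{\min}+1$. For each $j\ge0$, fix a set $S_j$ of $N$ honest parties that are active throughout $[jg,jg+\Delta_{\rm ov}]$. These sets are chosen before the oracle is sampled. For a time $\tau$, put

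$$\tau^-=\max\{0,\tau-\Delta_0-\Delta_{\rm join}\},\qquad S(\tau)=S_{\lfloor\tau^-/g\rfloor}.$$

At most $J$ of the sets $S_j$ occur for $\tau\le T$. The members of $S(\tau)$ are active throughout $[\tau^-,\tau^-+\Delta_{\min}]$, and they are initial parties if $\tau^-=0$. Hence

$$X\in S(\tau)\ \Longrightarrow\ X\text{ is fully joined throughout }[\max\{0,\tau-\Delta_0\},\ \tau+\Delta_0].\tag{3}$$

Let $\mathrm{Occ}(\tau)$ be the set of slots of the parties in $S(\tau)$. Put

$$A(u,c,\tau)=\mathrm{Acc}(u,c)\cap\mathrm{Occ}(\tau),\qquad\alpha=\min\{\mu,s\}/4.$$

Column $c$ is *weak for $(u,\tau)$* if $|A(u,c,\tau)|<\alpha$.

**Definition 4 (Good Events).** All times below range over $0,\dots,T$.

- $\mathsf{Cells}$: for every $\tau$, every cell has at least $\lambda/2$ slots in $\mathrm{Occ}(\tau)$.
- $\mathsf{Access}$: for every slot $u$ and every $\tau$, at most $\varepsilon k$ columns are weak for $(u,\tau)$.
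- $\mathsf{Paths}$: whenever $c$ is weak for neither $(u,\tau)$ nor $(v,\tau')$, there is a walk $z_0,\dots,z_\ell$ along gossip arcs with $1\le\ell\le\Delta$, $z_0\in A(u,c,\tau)$, $z_1,\dots,z_{\ell-1}\in\mathrm{Occ}(\tau)$, and $z_\ell\in A(v,c,\tau')$.

Our corruption sets are

$$C_P^\tau=\{i\in[m]:\mathrm{col}(i)\text{ is weak for }(H(P),\tau)\}.$$

### B.2 Correctness Under the Good Events

Throughout this subsection we assume $\mathsf{Cells}$. In particular, every cell contains a member of $S(\tau)$ for every $\tau\le T$.

Let $\mathsf{Linked}(\tau)$ be the statement that any two adjacent honest parties that are fully joined at $\tau$ are peers of each other from the beginning of round $\tau$. For $\tau=0$, this refers to the state after $\mathsf{Init}$.

**Lemma 8 (Routing Works).** *Let $\tau\le T$, and assume $\mathsf{Linked}(\tau')$ for $\tau\le\tau'<\tau+\eta$. Suppose that an honest party, fully joined at $\tau$, calls $\mathsf{Route}(\zeta,p)$ in round $\tau$. Then every honest $Y$ in cell $\zeta$ that has $\sigma_Y<\tau+\eta$ and is active at $\tau+\eta$ delivers $p$ in round $\tau+\eta$.*

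*Proof.* Let $X_0$ be the caller and $\gamma_0$ its cell. Put $\gamma_{j+1}=\mathrm{next}(\gamma_j,\zeta)$, so that $\gamma_\eta=\zeta$. For $0<j<\eta$, choose $X_j\in S(\tau)$ in cell $\gamma_j$, and let $X_\eta=Y$.

For $0\le j<\eta$, the parties $X_j$ and $X_{j+1}$ are adjacent. By (3) and the hypotheses, both are fully joined at $\tau+j$, and $X_{j+1}$ is active at $\tau+j+1$. By induction on $j$, party $X_j$ sends $(\mathtt{route},\zeta,\eta-j,p)$ to $X_{j+1}$ in round $\tau+j$. Thus $Y$ receives the message with counter $1$ in round $\tau+\eta$. ∎

**Lemma 9 (Peer Discovery Works).** *$\mathsf{Linked}(\tau)$ holds for all $\tau\le T$.*

*Proof.* We use strong induction on $\tau$. Let $P\ne Q$ be adjacent, honest, and fully joined at $\tau$. If both are initial parties, then $\mathsf{Init}$ made them peers. This includes the case $\tau=0$.

Otherwise, name the parties so that their joining times satisfy $t_Q\le t$, where $t>0$ is the joining time of $P$. Then $t+\eta+5\le\tau$, so $\mathsf{Linked}$ holds at all times used below. Choose $X\in S(t)$ in the cell of $Q$. Since $\Delta_0\ge\eta+2$, statement (3) shows that $X$ is fully joined from $\max\{0,t-2\}$ to $t+\eta+2$.

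By admissibility, an honest bootstrap node of $P$ is fully joined at $t+1$. In that round it routes $(\mathtt{announce},P)$ to the cell of $Q$, because $H(Q)$ is adjacent to $H(P)$. By Lemma 8, party $X$ delivers the announcement in round $t+\eta+1$.

We claim that $Q$ is a peer of $X$ at the beginning of round $t+\eta+2$.

- If $\sigma_Q\le t+\eta+2$, this follows from $\mathsf{Linked}(t+\eta+2)$.
- Otherwise, $Q$ is not initial and $t-2\le t_Q\le t$. An honest, fully joined bootstrap node of $Q$ routes $(\mathtt{announce},Q)$ to $Q$'s own cell in round $t_Q+1$. By Lemma 8, party $X$ delivers it, and adds $Q$, in round $t_Q+\eta+1\le t+\eta+1$.

So $X$ sends $(\mathtt{intro},P)$ to $Q$ in round $t+\eta+2$. Both $P$ and $Q$ are active throughout $[t,\tau]$. Hence $Q$ adds $P$ and sends $\mathtt{hello}$ in round $t+\eta+3$, and $P$ adds $Q$ in round $t+\eta+4<\tau$. ∎

**Lemma 10 (Data Is Retained).** *Let $(h,i,x)$ be valid, let $c=\mathrm{col}(i)$, and let $\tau_D=t+2\eta\le T$. Suppose that an honest party, fully joined at $t$, calls $\mathsf{Route}(\mathrm{root}(i),(\mathtt{spread},h,i,x))$ in round $t$. Then, for all $\tau\in[\tau_D,T]$, every $X\in S(\tau)$ in column $c$ holds $(h,i,x)$ at the end of round $\tau$.*

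*Proof.* By Lemmas 8 and 9, a member of $S(t)$ in $\mathrm{root}(i)$ delivers the payload in round $t+\eta$. It is fully joined then, and it routes a deposit to each cell of column $c$. By the same lemmas, every honest $X$ in column $c$ that has $\sigma_X<\tau_D$ and is active at $\tau_D$ keeps the triple in round $\tau_D$.

We now use strong induction on $\tau$. Let $X\in S(\tau)$ be in column $c$. If $\sigma_X<\tau_D$, then $X$ is active at $\tau_D$ and we are done. Otherwise $\sigma_X\ge\tau_D>0$, and (3) gives $\sigma_X\le\tau-\Delta_0$.

Choose $Y\in S(\sigma_X)$ in the cell of $X$. By the induction hypothesis, $Y$ holds the triple at the end of round $\sigma_X$. By Lemma 9, party $X$ sends $\mathtt{sync}$ to $Y$ in that round. Party $Y$ receives it in round $\sigma_X+1$ and answers by round $\sigma_X+\Delta_{\rm sync}-1$, when it is still active by (3). So $X$ keeps the triple by round $\sigma_X+\Delta_{\rm sync}\le\tau$. ∎

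### B.3 Probability of the Good Events

**Lemma 11 (Short Gossip Paths).** *Assume (1). Fix sets $I,A,B$ of slots of one column, with $A\subseteq I$, $|I|\ge s/2$, and $|A|,|B|\ge\alpha$. Except with probability $se^{-\lambda}$ over the gossip arcs, there is a walk $z_0,\dots,z_\ell$ with $1\le\ell\le\Delta$, $z_0\in A$, $z_1,\dots,z_{\ell-1}\in I$, and $z_\ell\in B$.*

*Proof.* If $\pi=1$, a single arc suffices. So assume that $s>64d$ and $\pi=64d/s$. Put

$$a^*=\lceil s/16\rceil,\qquad a_j=\min\{a^*,\lceil\alpha\rceil d^j\}.$$

Let $j^*$ be the least $j\ge0$ such that $a_j=a^*$ or $j=\Delta-1$. We construct disjoint sets $F_0,\dots,F_{j^*}\subseteq I$ with $|F_j|=a_j$, such that every slot of $F_{j+1}$ receives an arc from $F_j$. Step $j$ reveals only the arcs leaving $F_j$, which are independent of everything revealed before. Start with any $F_0\subseteq A$ of size $a_0$.

Let $j<j^*$. Then $a_j<s/16$. Since $d\ge2$, the sets $F_0,\dots,F_j$ contain fewer than $s/8$ slots in total, so at least $s/4$ slots of $I$ are unused. Each of them receives an arc from $F_j$, independently, with probability at least $1-e^{-\pi a_j}\ge\frac12\min\{1,\pi a_j\}$. The expected number of unused slots reached is therefore at least

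$$\min\{s/8,\ 8da_j\}\ge8d.$$

By Lemma 6, except with probability $e^{-d}\le e^{-\lambda}$, the number reached is at least $\min\{s/16,4da_j\}$. Being an integer, it is then at least $a_{j+1}$, and we can choose $F_{j+1}$.

Finally, the probability that no arc leads from $F_{j^*}$ to $B$ is at most $\exp(-\pi a_{j^*}|B|)$. If $a_{j^*}=a^*$, then $\pi a_{j^*}|B|\ge4d\ge\lambda$. Otherwise $j^*=\Delta-1$, and

$$\pi a_{j^*}|B|\ \ge\ \frac{64\alpha^2d^\Delta}s\ =\ \frac{4\min\{\mu,s\}^2d^\Delta}s\ \ge\ \lambda.$$

The last step uses (1) if $\mu\le s$, and $d\ge\lambda$ if $\mu>s$. There are $j^*+1\le s$ steps in total, and a union bound finishes the proof. ∎

**Lemma 12 (Good Events Are Likely).** *We have $\Pr[\neg\mathsf{Cells}]\le JWe^{-\lambda}$. Under (1), all three good events hold except with probability $J^2N^3e^{-\lambda}$.*

*Proof.* Fix a cell and a set $S_j$. A given set of at least $\lambda/2$ slots of the cell is missed by all of $S_j$ with probability at most $(1-\lambda/(2W))^N\le e^{-2\lambda}$, as $N\ge4W$. There are at most $2^\lambda$ such sets, at most $W$ cells, and at most $J$ relevant sets $S_j$. This proves the first claim.

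Now fix an assignment $H$ for which $\mathsf{Cells}$ holds. Every column then has at least $s/2$ slots in each $\mathrm{Occ}(\tau)$. If $\mu\ge s$, no column is weak. Otherwise, fix $u$ and $\tau$. The numbers $|A(u,c,\tau)|$, for $c\in\mathbb Z_k$, are independent binomial variables with mean at least $\mu/2$. By Lemma 6, each column is weak with probability at most $e^{-\mu/16}$. The probability that at least $f$ columns are weak is therefore at most

$$\binom kfe^{-f\mu/16}\le\Big(\frac{ek}f\Big)^fe^{-f\mu_\varepsilon/16}=e^{-\lambda}.$$

Since $f-1\le\varepsilon k$, the event $\mathsf{Access}$ fails with probability at most $JWe^{-\lambda}$.

Next, fix the access arcs as well. The gossip arcs are still independent. For each of the at most $J^2W^2k$ choices of $S(\tau),S(\tau'),u,v,c$ that $\mathsf{Paths}$ concerns, apply Lemma 11 with $A=A(u,c,\tau)$, $B=A(v,c,\tau')$, and $I$ the part of $\mathrm{Occ}(\tau)$ in column $c$. So $\mathsf{Paths}$ fails with probability at most $J^2W^3e^{-\lambda}$.

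The three bounds add up to at most $3J^2W^3e^{-\lambda}\le J^2N^3e^{-\lambda}$. ∎

### B.4 Proofs of Theorems 1 and 5

*Proof of Theorem 1.* By Lemma 12, we may assume all three good events. Each column is responsible for $m/k$ positions, so $\mathsf{Access}$ gives $|C_P^\tau|\le\varepsilon m$.

Let $P,Q,\tau_S,\tau_G,h,i,x$ be as in Definition 1. Put $u=H(P)$, $v=H(Q)$, and $c=\mathrm{col}(i)$. Then $c$ is weak for neither $(u,\tau_S)$ nor $(v,\tau_G)$. In particular, $A(u,c,\tau_S)$ and $A(v,c,\tau_G)$ are nonempty. By Lemma 9 and (3), every member of $S(\tau_S)$ with slot in $A(u,c,\tau_S)$ receives the seed in round $\tau_S+1$.

We claim that some $Y\in S(\tau_G)$ with slot in $A(v,c,\tau_G)$ holds $(h,i,x)$ by the end of round $\tau_G+1$.

*Case 1: $\tau_G\ge\tau_S+2\eta+1$.* A fully joined honest recipient of the seed routes $(\mathtt{spread},h,i,x)$ in round $\tau_S+1$. By Lemma 10, every $Y\in S(\tau_G)$ in column $c$ holds the triple at the end of round $\tau_G$.

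*Case 2: $\tau_G\le\tau_S+2\eta$.* Let $z_0,\dots,z_\ell$ be the walk that $\mathsf{Paths}$ provides for $(u,\tau_S)$ and $(v,\tau_G)$. For $j<\ell$, choose $X_j\in S(\tau_S)$ in slot $z_j$. Choose $Y=X_\ell\in S(\tau_G)$ in slot $z_\ell$. Since $\Delta_0\ge2\eta+1$, statement (3) shows that all these parties are fully joined throughout $[\tau_S,\tau_G+1]$.

Party $X_0$ receives the seed in round $\tau_S+1$. By Lemma 9 and induction on $j<\ell$, party $X_j$ sends $(\mathtt{gossip},\Delta-j-1,h,i,x)$ to $X_{j+1}$ in round $\tau_S+1+j\le\tau_G$. So $Y$ keeps the triple in round $\tau_S+1+\ell\le\tau_G+1$. This proves the claim.

By Lemma 9, party $Q$ sends its request to $Y$ in round $\tau_G$. Party $Y$ leaves the request open until the end of round $\tau_G+1$. It therefore answers in that round, however the adversary orders events. Thus $Q$ has a valid answer by round $\tau_G+2$. By position-binding, every valid answer equals $x$. ∎

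*Proof of Theorem 5.* Lemmas 8, 9, and 10 only use $\mathsf{Cells}$, and their proofs apply unchanged to $\Pi'$. Use them with lifetime $T+2\eta$. By Lemma 12, the event $\mathsf{Cells}$ then fails with probability at most $(T+2\eta+1)Ne^{-\lambda}$. Let all corruption sets be empty.

Suppose that $\tau_S+2\eta\le\tau_G\le T$, and choose $Y\in S(\tau_G)$ in the cell to which the reader routes its request. By Lemma 10, party $Y$ holds the triple at the end of round $\tau_G$. By Lemma 8, it delivers the request in round $\tau_G+\eta$, and the reader delivers the answer in round $\tau_G+2\eta$. Position-binding shows that the reader returns $x$. The bound on connections follows from the proof of Proposition 2, with only the $(4q+1)\lambda$ slots contributed by the backbone. ∎

## C Proof of Theorem 4

A run of the crash experiment *succeeds* if at least $m/2$ of the calls of $Q$ return the stored symbol by round $\tau_0+L$. Since $2\varepsilon\le1/2$, robustness implies that for all $Q$ and $U$, and uniform $y$, the run succeeds with probability at least $1-\delta$.

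A *separator* is a set $Z\subseteq U\setminus\{P,Q\}$ that meets every directed path of length at most $L$ from $P$ to $Q$ in the induced graph $G[U]$. It is *small* if $|Z|\le k/4$. We first show that a small separator prevents success. We then show that low degree makes a small separator too likely.

**Lemma 13 (Small Separators).** *Fix $\omega$, $Q$, and $U$ such that a small separator $Z$ exists. Then the run succeeds for at most a $1/16$ fraction of the strings $y$.*

*Proof.* Consider two strings that have the same handle and give every member of $Z$ the same transcript. The members of $Z$ send the same messages in both runs. For $X\in U\setminus Z$, let $\mathrm{dist}(X)$ be its distance from $P$ in $G[U\setminus Z]$.

We claim that for $0\le t\le L$, every $X$ with $\mathrm{dist}(X)>t$ behaves identically in both runs up to the end of round $\tau_0+t$. For $t=0$, this holds because nothing before round $\tau_0$ depends on $y$, and the inputs of parties other than $P$ depend only on the handle. For $t>0$, each message that $X$ receives in round $\tau_0+t$ was sent in the previous round, either by a member of $Z$ or by a party at distance greater than $t-1$. The claim follows by induction.

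Since $\mathrm{dist}(Q)>L$, the outputs of $Q$ are determined by the handle and the transcripts of $Z$. By the load bound, there are at most $2^{mw/16}\cdot2^{mw/4}$ possible output vectors. Each of them is correct in at least $m/2$ positions for at most $2^m\cdot2^{mw/2}$ strings $y$. As $w\ge16$, at most $2^{7mw/8}$ strings lead to success. This is a fraction $2^{-mw/8}\le1/16$. ∎

*Proof of Theorem 4.* Put $\theta=2/\rho\le1/2$ and $\bar D=\theta D$, and note that $\theta(n-1)\ge N$. If $\bar D>N/4$, then $D>\rho N/8$, and we are done because $K\le N$ and $L\ge2$. So assume $\bar D\le N/4$, and put

$$E=\max\{\bar D,2\},\qquad\xi=\min\{\bar D,\ 8E^L/N\}.$$

Choose $\omega$ at random, and choose $Q$ uniformly from $V\setminus\{P\}$. Form $U$ from $P$ and $Q$ by including each other party of $V$ independently with probability $\theta$. Let $p$ be the probability that a small separator exists.

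*Upper bound on $p$.* The number of included parties has mean $\theta(n-2)\ge2N-1$. By Lemma 6, $\Pr[|U|<N]\le e^{-N/8}\le\delta$. Robustness and Lemma 13 give $\frac{15}{16}(p-\delta)\le\delta$, so $p\le\frac{31}{15}\delta$.

*Lower bound on $p$.* Suppose that all out-degrees of $G$ are at most $D$. Give a simple path of length $\ell$ the weight $\theta^{\ell-1}$. Let $M(Q)$ be the total weight of the simple paths in $G$ from $P$ to $Q$ of length at most $L$. At most $D^\ell$ paths of length $\ell$ start at $P$. Hence the average of $M(Q)$ over $Q$ is at most

$$\frac1{n-1}\sum_{\ell=1}^LD^\ell\theta^{\ell-1}\le\frac{2E^L}{\theta(n-1)}\le\frac{2E^L}N.$$

So $M(Q)>8E^L/N$ for at most a quarter of the parties $Q$. Further, the fraction of parties $Q$ that are out-neighbors of $P$ is at most $D/(n-1)\le\bar D/N\le1/4$. Therefore, with probability at least $\frac78\cdot\frac12$ over $\omega$ and $Q$, the degree bound holds, there is no arc from $P$ to $Q$, and $M(Q)\le8E^L/N$. Fix such $\omega$ and $Q$.

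We define a list $\mathcal I$ of nonempty subsets of $V\setminus\{P,Q\}$. If $\xi=\bar D$, it consists of the singletons formed by the out-neighbors of $P$ other than $P$ itself. Otherwise, it consists of the interiors of the simple paths from $P$ to $Q$ of length at most $L$. In both cases $\sum_{I\in\mathcal I}\theta^{|I|}\le\xi$, and every such path contains a member of $\mathcal I$.

Let $Y$ be the number of members of $\mathcal I$ that are contained in $U$. Picking one element from each of them gives a separator of size at most $Y$. By Markov's inequality, $\Pr[Y\le k/4]\ge1-4\xi/k$. By Lemma 7, and since $1-z\ge e^{-2z}$ for $0\le z\le1/2$,

$$\Pr[Y=0]\ge\prod_{I\in\mathcal I}\big(1-\theta^{|I|}\big)\ge e^{-2\xi}.$$

Hence $p\ge\frac7{16}\max\{1-4\xi/k,\ e^{-2\xi}\}$.

*Conclusion.* The two bounds on $p$ give

$$\max\{1-4\xi/k,\ e^{-2\xi}\}\le5\delta\le\min\{1/5,\sqrt\delta\}.$$

So $\xi\ge k/5$ and $\xi\ge\frac14\ln(1/\delta)$, and thus $\xi\ge K/5$. By the definition of $\xi$, we get $\bar D\ge K/5$ and $E^L\ge NK/40$.

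Since $K\ge\ln25$, the first inequality gives $\bar D>1/2$, so $E\le4\bar D$. Since $L\ge2$, the second then gives $\bar D\ge(NK)^{1/L}/32$. The theorem follows from $D=\rho\bar D/2$. ∎
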